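\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}

\title{A Short Proof of Second Order Correctness of Bootstrap\\ in Logistic Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In logistic regression, Das and Das (2020) showed that a perturbation Bootstrap approximates the law of the studentized maximum likelihood estimator with error $o_p(n^{-1/2})$, once a small Gaussian noise is added to both pivots. Their proof combines a Fourier analytic Edgeworth expansion for the scores and their squares, a transformation of that expansion, and estimates near the boundaries of sets. We give a short self-contained proof based on Taylor's formula and on bounds for derivatives of the normal density. The main observation is that the pivot is conditionally normal, so that its probabilities are already expectations of smooth functions, to which Lindeberg's replacement can be applied repeatedly. The proof uses three moments of the Bootstrap weights. It gives the theorem in total variation and under weaker conditions on the design and the noise level.
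\end{abstract}

\section{Introduction}\label{sec:intro}
Logistic regression is the standard model for a binary response. One observes independent $y_1,\dots,y_n\in\{0,1\}$ with
\[
\PP(y_i=1)=\pi(x_i'\beta),\qquad \pi(v)=\frac{e^v}{1+e^v},
\]
where $x_1,\dots,x_n\in\R^p$ are non-random and $p$ is fixed. Inference on $\beta$ is usually based on the maximum likelihood estimator (MLE) $\hat\beta_n$, which is asymptotically normal under mild conditions (cf.\ Fahrmeir and Kaufmann (1985)).

A Bootstrap approximation is called second order correct if its error is $o_p(n^{-1/2})$. In linear regression, such accuracy can be reached with random weights that reproduce third moments; see Liu (1988), Mammen (1993) and Das and Lahiri (2019). For logistic and generalized linear models, first order validity of Bootstrap methods is studied in Claeskens et al.\ (2003) and Choudhury and Das (2026). Second order correctness (SOC) is harder, because the score may have a lattice distribution. Das and Das (2020) [hereafter DD(20)] introduced a perturbation Bootstrap called PEBBLE and, following Lahiri (1993), added a Gaussian noise of size $b_n\to0$ to the studentized pivots. Their main result, Theorem 3, states that the smoothed method achieves SOC.

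Their proof first obtains an Edgeworth expansion for the smoothed joint mean of the scores and their squares. This step uses truncation, Fourier inversion and estimates for derivatives of characteristic functions from Bhattacharya and Rao (1986). The inverse square root of the studentizing matrix is then expanded to approximate the pivot by a polynomial in that mean. A transformation lemma carries the Edgeworth expansion through the polynomial, and a condition on the boundaries of the sets absorbs the remainders. We know of no essentially different proof. All our comparisons refer to the arXiv version of DD(20).

In this paper we prove the theorem without these steps. Given the data, the smoothed pivot is exactly normal. Its probability of falling in a bounded Borel set is therefore a smooth function of the score and of two matrices, which account for the studentization and for the curvature of the likelihood. Up to negligible errors, all three arguments are sums of independent terms. A round of Lindeberg replacements in this function gains a factor $n^{-1/2}$ and costs three derivatives, that is, a factor of about $b_n^{-3}$. The remainder is thus negligible after a fixed number of rounds. In the terms that precede the remainder, all but a bounded number of summands are Gaussian, and no power of $b_n$ is lost. This gives an expansion for the pivot itself, and also the one tail bound that the proof needs.

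The tools are classical. We use the replacement method of Lindeberg (1922) in the operator form of Trotter (1959), and its iteration is the expansion of Bergstr\"om (1951). Bally and Caramellino (2016) pass from expansions for smooth functions to total variation when the summands have an absolutely continuous component. Hall (1987) and Bloznelis and Putter (2003) showed that three moments suffice for the one term expansion of Student's statistic, under conditions that exclude lattice laws. Two recent papers on self-normalized sums contain devices that also appear here. Cai and Fang (2026) prove Wasserstein bounds by replacing a summand with a Gaussian vector and its square with its mean. Das (2026) obtains expansions under Cram\'er's condition, giving degree one to a summand and degree two to its square. Our contribution is to show that Bergstr\"om's expansion, applied to the conditional probability described above, can do the work of all the Edgeworth theory in DD(20).

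Section \ref{sec:pebble} recalls the Bootstrap method and Section \ref{sec:main} states the theorem. The complete proof is in Section \ref{sec:proofs}, and Section \ref{sec:con} concludes.

\section{Description of PEBBLE}\label{sec:pebble}
We recall the construction of DD(20). Writing $\dot\pi$ for the derivative of $\pi$, put
\[
g(t)=n^{-1}\sum_{i=1}^n\pi(x_i't)x_i,\qquad L(t)=n^{-1}\sum_{i=1}^n\dot\pi(x_i't)x_ix_i',\qquad L_n=L(\beta),
\]
so that $L$ is the Jacobian of $g$. Let $\eps_i=y_i-\pi(x_i'\beta)$ and $\hat\eps_i=y_i-\pi(x_i'\hat\beta_n)$. The weights $G_1^*,\dots,G_n^*$ are independent of the data and are independent copies of a non-negative variable $G^*$ with mean $\mu>0$, variance $\mu^2$ and third central moment $\mu^3$. Thus $V_i=(G_i^*-\mu)/\mu$ satisfies
\[
\E V_i=0,\qquad \E V_i^2=\E V_i^3=1,\qquad \E|V_i|^3<\infty .
\]
The MLE and its PEBBLE version $\hat\beta_n^*$ are determined by
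\begin{align}
g(\hat\beta_n)&=g(\beta)+n^{-1}\sum_{i=1}^n\eps_ix_i,\label{eq:mle}\\
g(\hat\beta_n^*)&=g(\hat\beta_n)+n^{-1}\sum_{i=1}^n\hat\eps_iV_ix_i.\label{eq:boot}
\end{align}
Let $\hat M_n=n^{-1}\sum_i\hat\eps_i^2x_ix_i'$ and $\hat M_n^*=n^{-1}\sum_i\hat\eps_i^2V_i^2x_ix_i'$. Let $Z,Z^*$ be standard normal vectors in $\R^p$, independent of each other, the data and the weights. For a noise level $b_n>0$, the smoothed pivots are
\begin{align*}
\check H_n&=\hat M_n^{-1/2}\big\{\sqrt n\,L(\hat\beta_n)(\hat\beta_n-\beta)+b_nZ\big\},\\
\check H_n^*&=(\hat M_n^*)^{-1/2}\big\{\sqrt n\,L(\hat\beta_n^*)(\hat\beta_n^*-\hat\beta_n)+b_nZ^*\big\}.
\end{align*}
If an equation has no solution or a matrix is singular, the quantities concerned may be defined arbitrarily. We write $\PP_*$ and $\E_*$ for probability and expectation given $y_1,\dots,y_n$.

\section{Main Result}\label{sec:main}
We state the theorem in the form that the proof yields, and then check that it contains the theorem of DD(20).

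\begin{theo}\label{thm:main}
Assume the following conditions.
\begin{itemize}
\item[\emph{(C.1)}] $n^{-1}\sum_{i=1}^n\|x_i\|^6=O(1)$.
\item[\emph{(C.2)}] The smallest eigenvalue of $L_n$ is bounded away from $0$ for large $n$.
\item[\emph{(C.3)}] $b_n\to0$, and $b_n\ge n^{-\gamma}$ for some $\gamma\in(0,1/6)$ and all large $n$.
\end{itemize}
Then
\begin{itemize}
\item[\emph{(a)}] there is a constant $C_2$ such that
\[
\PP_*\Big(\hat\beta_n^*\text{ solves \eqref{eq:boot} and }\|\hat\beta_n^*-\hat\beta_n\|\le C_2n^{-1/2}(\log n)^{1/2}\Big)=1-o_p(n^{-1/2});
\]
\item[\emph{(b)}] with the supremum taken over all Borel sets $B\subseteq\R^p$,
\[
\sup_B\big|\PP_*(\check H_n^*\in B)-\PP(\check H_n\in B)\big|=o_p(n^{-1/2}).
\]
\end{itemize}
\end{theo}

Theorem 3 of DD(20) asserts (a), and asserts (b) over a class of Borel sets satisfying a boundary condition. Besides (C.1), it has two hypotheses. The first is that $n^{-1}\sum_i\Var(W_i)$ has a positive definite limit, where $W_i$ consists of $\eps_ix_i$ followed by the entries of $(\eps_i^2-\E\eps_i^2)x_ix_i'$ on and above the diagonal. The upper left block of this matrix is $L_n$, so (C.2) follows. The second is that $b_n=O(n^{-d})$ for some $d>0$ and $n^{-1/p_1}\log n=o(b_n^2)$, where $p_1=\max\{p+1,4\}$. This gives (C.3) with $\gamma=1/8$. Hence Theorem \ref{thm:main} implies their theorem in full.

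\begin{rem}
Condition (C.2) is strictly weaker than the condition on $W_i$. For instance, the latter always fails at $\beta=0$, where $\eps_i^2=1/4$ is constant.
\end{rem}

\begin{rem}
The statement in DD(20) assumes only three moments of $G^*$, and we use no more. Their Lemma 3, applied to a vector containing $V_i^2$, calls for more than six.
\end{rem}

\section{Proof of the Result}\label{sec:proofs}

\subsection{Notations}
Throughout, $n$ is large, $b=b_n\le1$ and $R=\log n$. The symbol $\|\cdot\|$ is the Euclidean norm of a vector, matrix or tensor, and $C,c$ are positive constants that do not depend on $n$, on the data or on the set $B$. We write $\phi_\Omega$ for the $N(0,\Omega)$ density and $\phi=\phi_I$. For a smooth function $F$, let $\|F\|_k$ be the largest supremum norm of its partial derivatives of orders $0,\dots,k$. Put $a_i=n^{-1/2}(1+\|x_i\|)$. By (C.1),
\begin{equation}\label{eq:a}
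\sum_ia_i^k=O(n^{1-k/2})\quad(1\le k\le6),\qquad \max_ia_i=O(n^{-1/3}).
\end{equation}

Fix $\lambda\in(0,1/2)$ such that the eigenvalues of $L_n$ lie in $[2\lambda,1/(2\lambda)]$. Let $\mathcal K$ be the compact convex set of symmetric matrices with eigenvalues in $[\lambda,1/\lambda]$. Let $\mathcal M$ be the space of pairs $m=(m_1,m_2)$ of $p\times p$ matrices with $m_1$ symmetric, and let $\mathcal M_0=\{m:\|m\|\le\lambda/2\}$. For $\Sigma\in\mathcal K$, $s\in\R^p$ and $m\in\mathcal M_0$, define
\[
T(s,m)=(\Sigma+m_1)^{-1/2}\{(I+m_2)s+bZ\}.
\]
Both pivots will be written in this form. Fix a smooth $\chi:\mathcal M\to[0,1]$ which equals $1$ near $0$ and is supported in the interior of $\mathcal M_0$. For a Borel set $B$ and a positive definite matrix $\Lambda$, put
\[
f_B(s,m)=\chi(m)\,\PP\big(T(s,m)\in B\big),\qquad f_B^\Lambda(s,m)=\int f_B(s+z,m)\phi_\Lambda(z)\,dz,
\]
both being $0$ for $m\notin\mathcal M_0$. Finally, $\partial_u$ is the derivative in $s$ along $u\in\R^p$, and $\partial_v$ is the derivative in $m$ along $v\in\mathcal M$.

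\subsection{Auxiliary Lemmas}

\begin{lem}\label{lem:smooth}
Let $\Sigma\in\mathcal K$, $\Sigma/2\le\Lambda\le\Sigma$ and $B\subseteq\{z:\|z\|\le R\}$. For each fixed $k$,
\[
\|f_B\|_k\le C(R/b)^k,\qquad \|f_B^\Lambda\|_k\le CR^k,
\]
and on $\{\|s\|\le1\}$ the derivatives of $f_B^\Lambda$ of order at most $k$ are bounded by $C$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:smooth}]
Let $A=(\Sigma+m_1)^{-1/2}(I+m_2)$. Each of the two functions is $\chi(m)$ times the $N(As,\sigma^2\Gamma)$ probability of $B$, that is,
\begin{equation}\label{eq:normal}
\chi(m)\int_B\sigma^{-p}(\det\Gamma)^{-1/2}\phi(w)\,dz,\qquad w=\sigma^{-1}\Gamma^{-1/2}(z-As).
\end{equation}
For $f_B$ we take $\sigma=b$ and $\Gamma=(\Sigma+m_1)^{-1}$. For $f_B^\Lambda$ we take $\sigma=1$ and $\Gamma=A\Lambda A'+b^2(\Sigma+m_1)^{-1}$. By compactness, $A^{\pm1}$, $\Gamma^{\pm1/2}$ and their derivatives in $m$ up to order $k$ are bounded on $\mathcal M_0$, uniformly in $\Sigma$, $\Lambda$ and $b$.

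For fixed $z$, the derivatives of $w$ in $(s,m)$ are therefore at most $C(1+\|z\|+\|s\|)/\sigma$. Since $z=As+\sigma\Gamma^{1/2}w$, for $z\in B$ we have
\[
1+\|z\|+\|s\|\le C\big(1+\min\{R,\|s\|\}\big)(1+\|w\|).
\]
Differentiate \eqref{eq:normal} under the integral at most $k$ times, and then change variables from $z$ to $w$. The result is bounded by
\[
C\sigma^{-k}\big(1+\min\{R,\|s\|\}\big)^k\int(1+\|w\|)^{2k}\phi(w)\,dw .
\]
This gives all three bounds.
\end{proof}

The next two lemmas concern independent mean zero random elements $(X_i,U_i)$, $1\le i\le n$, of $\R^p\times\mathcal M$ such that
\begin{equation}\label{eq:array}
\Sigma:=\sum_i\Var(X_i)\in\mathcal K,\qquad \|X_i\|+\|U_i\|^{1/2}\le a_i\eta_i .
\end{equation}
Here each $\eta_i$ has the law of a fixed variable $\eta\ge0$ with $\E\eta^3<\infty$. \emph{For a given law of $\eta$, the constants and $o(\cdot)$ terms in these lemmas are uniform over all arrays satisfying \eqref{eq:array}.} This will allow us to apply them conditionally on the data.

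Put $X=\sum_iX_i$ and $U=\sum_iU_i$, and define the signed measure
\[
\Psi(B)=f_B^\Sigma(0,0)+\sum_i\E\big(\tfrac16\partial_{X_i}^3+\partial_{X_i}\partial_{U_i}\big)f_B^\Sigma(0,0).
\]
We have $\Psi(\R^p)=1$, because $f_{\R^p}^\Sigma(s,m)=\chi(m)$. Apart from $\Sigma$, the array enters $\Psi$ only through
\[
\kappa=\sqrt n\sum_i\big(\E X_i^{\otimes3},\ \E(X_i\otimes U_i)\big),
\]
which is bounded by \eqref{eq:a} and \eqref{eq:array}. Differentiating \eqref{eq:normal} at $(0,0)$, with $\sigma=1$ and $\Lambda=\Sigma$, shows that $\Psi$ has a density
\begin{equation}\label{eq:psi}
\psi(z)=\phi_\Omega(z)\{1+n^{-1/2}q(z)\},\qquad \Omega=I+b^2\Sigma^{-1}.
\end{equation}
Here $q$ is a polynomial of degree at most three. Its coefficients are fixed smooth functions of $(\Sigma,\kappa,b)$, also at $b=0$; we shall not need their form. In particular,
\begin{equation}\label{eq:tail}
\int_{\|z\|>\rho}|\psi(z)|\,dz\le Ce^{-c\rho^2}\qquad(\rho>0).
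\end{equation}

\begin{lem}\label{lem:exp}
Under \eqref{eq:array}, $\E f_B(X,U)=\Psi(B)+o(n^{-1/2})$ uniformly over Borel sets $B\subseteq\{z:\|z\|\le R\}$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:exp}]
Write $f=f_B$ and $\Sigma_i=\Var(X_i)$. Let $\tilde X_i\sim N(0,\Sigma_i)$, so that $\E\|\tilde X_i\|^k\le Ca_i^k$ for $k\le4$. On functions with bounded derivatives of all orders, define
\[
K_iF(s,m)=\E F(s+X_i,m+U_i),\qquad N_iF(s,m)=\E F(s+\tilde X_i,m),\qquad \Delta_i=K_i-N_i .
\]
These operators commute with each other and with differentiation. Neither $K_i$ nor $N_i$ increases any norm $\|\cdot\|_k$.

\emph{One replacement.} If $\|u\|+\|v\|^{1/2}\le\rho$, then
\[
\big|F(s+u,m+v)-(1+\partial_u+\partial_v+\tfrac12\partial_u^2)F(s,m)\big|\le C\rho^3\|F\|_3 .
\]
For $\rho\le1$ this is Taylor's formula, the omitted terms in $\partial_u\partial_v$ and $\partial_v^2$ being of order $\rho^3$ and $\rho^4$. For $\rho>1$, each term on the left satisfies the bound separately. The Taylor polynomial has the same expectation for $(u,v)=(X_i,U_i)$ as for $(u,v)=(\tilde X_i,0)$. Applying this to $F$ and its derivatives gives the first of the bounds
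\begin{equation}\label{eq:swap}
\|\Delta_iF\|_k\le Ca_i^3\|F\|_{k+3},\qquad \|N_iF-F\|_k\le Ca_i^2\|F\|_{k+2}.
\end{equation}
The second follows from Taylor's formula and $\E\tilde X_i=0$.

\emph{Repeated replacements.} Consider the polynomial
\[
\zeta(\tau)=\Big[\prod_{i=1}^n(N_i+\tau\Delta_i)f\Big](0,0).
\]
It satisfies $\zeta(1)=\E f(X,U)$ and $\zeta(0)=f^\Sigma(0,0)$. With $S$ ranging over subsets of $\{1,\dots,n\}$,
\[
\zeta^{(j)}(\tau)=j!\sum_{|S|=j}\Big[\prod_{i\in S}\Delta_i\prod_{i\notin S}(N_i+\tau\Delta_i)f\Big](0,0).
\]
Note that $\sum_{|S|=j}\prod_{i\in S}a_i^3\le(\sum_ia_i^3)^j\le Cn^{-j/2}$ for fixed $j$. Fix an integer $r>1/(1-6\gamma)$; for $\gamma=1/8$ one may take $r=5$. When $0\le\tau\le1$, the operator $N_i+\tau\Delta_i$ is a convex combination of $N_i$ and $K_i$. So \eqref{eq:swap} and the first bound of Lemma \ref{lem:smooth} give
\[
|\zeta^{(r)}(\tau)|\le C\big(n^{-1/2}R^3b^{-3}\big)^r=o(n^{-1/2}).
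\]
At $\tau=0$ there is a better bound. Indeed $\prod_{i\notin S}N_if=f^\Lambda$ with $\Lambda=\Sigma-\sum_{i\in S}\Sigma_i$, and $\Lambda\ge\Sigma/2$ for $|S|<r$ by \eqref{eq:a}. The second bound of Lemma \ref{lem:smooth} therefore gives
\[
|\zeta^{(j)}(0)|\le C\big(n^{-1/2}R^3\big)^j=o(n^{-1/2})\qquad(2\le j<r).
\]
By Taylor's formula in $\tau$, $\zeta(1)=\zeta(0)+\zeta^{(1)}(0)+o(n^{-1/2})$.

\emph{The linear term.} We have $\zeta^{(1)}(0)=\sum_i\Delta_if^{\Sigma-\Sigma_i}(0,0)$ and $f^\Sigma=N_if^{\Sigma-\Sigma_i}$. By \eqref{eq:swap} and Lemma \ref{lem:smooth},
\[
\Big|\zeta^{(1)}(0)-\sum_i\Delta_if^\Sigma(0,0)\Big|\le CR^5\sum_ia_i^5=o(n^{-1/2}).
\]
If $\|u\|+\|v\|^{1/2}\le\rho$, the last assertion of Lemma \ref{lem:smooth} with $k=4$ yields
\[
\big|f^\Sigma(u,v)-\big(1+\partial_u+\partial_v+\tfrac12\partial_u^2+\tfrac16\partial_u^3+\partial_u\partial_v\big)f^\Sigma(0,0)\big|\le C\rho^3\min\{1,\rho\}.
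\]
Again this is Taylor's formula for $\rho\le1$, and a termwise bound, using $0\le f^\Sigma\le1$, for $\rho>1$. Take expectations at $(X_i,U_i)$ and at $(\tilde X_i,0)$, subtract, and sum over $i$. Since the third moments of $\tilde X_i$ vanish,
\[
\Big|\zeta(0)+\sum_i\Delta_if^\Sigma(0,0)-\Psi(B)\Big|\le C\sum_ia_i^3\,\E\big[\eta^3\min\{1,a_i\eta\}\big]+C\sum_ia_i^4 .
\]
The right side is $o(n^{-1/2})$ by \eqref{eq:a} and dominated convergence.
\end{proof}

\begin{lem}\label{lem:tv}
Assume \eqref{eq:array}.
\begin{itemize}
\item[\emph{(i)}] Let $\hat U$ be a random element of $\mathcal M$ and $\mathcal E$ an event, with $(X,\hat U,\mathbf 1_{\mathcal E})$ independent of $Z$. Suppose that $\|\hat U-U\|\le n^{-2/3}$ on $\mathcal E$. If a random vector $H$ equals $T(X,\hat U)$ on $\mathcal E\cap\{\hat U\in\mathcal M_0\}$, then, over all Borel sets,
\[
\sup_B|\PP(H\in B)-\Psi(B)|\le\PP(\mathcal E^c)+o(n^{-1/2}).
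\]
\item[\emph{(ii)}] There is a constant $C_1$ such that $\PP\big(\|X\|>C_1(\log n)^{1/2}\big)=o(n^{-1/2})$.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:tv}]
Let $B_R=B\cap\{\|z\|\le R\}$. We use in turn $0\le\chi\le1$ and independence, Lemma \ref{lem:smooth} with $k=1$, and Lemma \ref{lem:exp} together with \eqref{eq:tail} and (C.3):
\begin{align*}
\PP(H\in B)&\ge\E\big[\mathbf 1_{\mathcal E}f_{B_R}(X,\hat U)\big]\\
&\ge\E f_{B_R}(X,U)-\PP(\mathcal E^c)-CRb^{-1}n^{-2/3}\\
&\ge\Psi(B)-\PP(\mathcal E^c)-o(n^{-1/2}).
\end{align*}
Since $\Psi(\R^p)=1$, the same inequality for $B^c$ is the matching upper bound. This proves (i).

For (ii), take $Z$ independent of $X$ and apply (i) to the array $(X_i,0)$, with $\hat U=0$, $\mathcal E$ the sure event and $H=\Sigma^{-1/2}(X+bZ)$. By \eqref{eq:tail}, $\PP(\|H\|>C(\log n)^{1/2})=o(n^{-1/2})$ for $C$ large. The same holds for $Z$, and $\|X\|\le\lambda^{-1/2}\|H\|+\|Z\|$.
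\end{proof}

The last lemma is deterministic. It treats \eqref{eq:mle} and \eqref{eq:boot} together.

\begin{lem}\label{lem:eq}
There are a constant $\delta>0$ and a linear map $\ell=\ell_n$ from $\R^p$ to the $p\times p$ matrices, with $\|\ell(u)\|\le C\|u\|$, for which the following holds. If $\rho:=\|u\|+\|\theta-\beta\|\le\delta$, then the equation $g(t)=g(\theta)+u$ has a unique solution $t$, and
\[
\|t-\theta\|\le\|u\|/\lambda,\qquad L(t)(t-\theta)=(I+J)u
\]
for a matrix $J=J(\theta,u)$ with $\|J-\ell(u)\|\le C\rho\|u\|$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:eq}]
By (C.1), $L$ and its first two derivatives are bounded on $\R^p$, uniformly in $n$. So for small $\delta$ we have $\|L(\theta+h)-L_n\|\le\lambda$ on the ball $\|h\|\le\|u\|/\lambda$. The map
\[
h\mapsto h-L_n^{-1}\{g(\theta+h)-g(\theta)-u\}
\]
is then $\frac12$-Lipschitz on this ball and moves its centre by at most half the radius. It therefore has a fixed point $h$ in the ball, and $t=\theta+h$ is a solution. By (C.2) the $x_i$ span $\R^p$, so $L$ is positive definite everywhere and the solution is unique.

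Now $u=\bar Lh$, where $\bar L=\int_0^1L(\theta+\tau h)\,d\tau\ge\lambda I$. So we may take $J=(L(t)-\bar L)\bar L^{-1}$. If $\dot L[h]$ denotes the derivative of $L$ at $\beta$ along $h$, then
\[
L(t)-\bar L=\tfrac12\dot L[h]+O(\rho\|u\|),\qquad \bar L^{-1}=L_n^{-1}+O(\rho),\qquad h=L_n^{-1}u+O(\rho\|u\|).
\]
The claim follows with $\ell(u)=\frac12\dot L[L_n^{-1}u]L_n^{-1}$.
\end{proof}

\subsection{Proof of the Main Result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Define the two arrays
\begin{align*}
X_i&=n^{-1/2}\eps_ix_i,& U_i&=\big(X_iX_i'-\E X_iX_i',\ n^{-1/2}\ell(X_i)\big),\\
X_i^*&=n^{-1/2}\hat\eps_iV_ix_i,& U_i^*&=\big(X_i^*X_i^{*\prime}-\E_*X_i^*X_i^{*\prime},\ n^{-1/2}\ell(X_i^*)\big).
\end{align*}
They consist of independent centred terms under $\PP$ and $\PP_*$ respectively, with $\Sigma=L_n$ and $\Sigma^*=\hat M_n$. Here and below, a star marks the objects attached to the second array. Since $|\eps_i|,|\hat\eps_i|\le1$ and $n^{-1/2}\le a_i$, both arrays satisfy the inequality in \eqref{eq:array} with $\eta_i=C(1+|V_i|)$, whatever the data.

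\emph{The original pivot.} Let $Q=n^{-1}\sum_i\eps_i\dot\pi(x_i'\beta)x_i^{\otimes3}$. By (C.1), $\E\|Q\|^2=O(n^{-1})$. Lemma \ref{lem:tv}(ii) and Chebyshev's inequality show that
\[
\mathcal E=\big\{\|X\|\le C_1(\log n)^{1/2},\ \|Q\|\le n^{-1/5}\big\}
\]
has probability $1-o(n^{-1/2})$. On $\mathcal E$, apply Lemma \ref{lem:eq} with $\theta=\beta$ and $u=n^{-1/2}X$. With $C_2=C_1/\lambda$, it gives
\begin{equation}\label{eq:rate}
\|\hat\beta_n-\beta\|\le n^{-1/2}\|X\|/\lambda\le C_2n^{-1/2}(\log n)^{1/2}.
\end{equation}
It also gives $\check H_n=T(X,\hat U)$ whenever $\hat U:=(\hat M_n-L_n,J)$ lies in $\mathcal M_0$. Off $\mathcal E$ we set $\hat U=0$. On $\mathcal E$,
\[
\hat U-U=\Big(n^{-1}\sum_i(\hat\eps_i^2-\eps_i^2)x_ix_i',\ J-\ell(u)\Big).
\]
The function $v\mapsto(y_i-\pi(v))^2$ has a bounded second derivative, so
\[
\hat\eps_i^2-\eps_i^2=-2\eps_i\dot\pi(x_i'\beta)\,x_i'(\hat\beta_n-\beta)+O\big(\|x_i\|^2\|\hat\beta_n-\beta\|^2\big).
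\]
Hence on $\mathcal E$, for large $n$,
\[
\|\hat U-U\|\le C\|Q\|\|u\|+C\|u\|^2\le Cn^{-7/10}(\log n)^{1/2}\le n^{-2/3}.
\]
Lemma \ref{lem:tv}(i) now yields
\begin{equation}\label{eq:orig}
\sup_B|\PP(\check H_n\in B)-\Psi(B)|=o(n^{-1/2}).
\end{equation}

\emph{The moments.} For $k=2,3$ put $\nu_k=n^{-1}\sum_i(\E\eps_i^k)x_i^{\otimes k}$ and $\hat\nu_k=n^{-1}\sum_i\hat\eps_i^kx_i^{\otimes k}$. By \eqref{eq:rate} and $\E\|X\|^2=O(1)$, we have $\hat\beta_n-\beta=O_p(n^{-1/2})$. Since $|\hat\eps_i^k-\eps_i^k|\le k\|x_i\|\|\hat\beta_n-\beta\|$, condition (C.1) and Chebyshev's inequality give
\[
\|\hat\nu_k-\nu_k\|\le C\|\hat\beta_n-\beta\|+\Big\|n^{-1}\sum_i(\eps_i^k-\E\eps_i^k)x_i^{\otimes k}\Big\|=O_p(n^{-1/2}).
\]
Now $\Sigma=\nu_2$, and $\kappa$ consists of two copies of $\nu_3$ and of $(\mathrm{id}\otimes\ell)\nu_2$. Because $\E V_i^2=\E V_i^3=1$, the same formulas with $\hat\nu_k$ give $\Sigma^*$ and $\kappa^*$. Therefore
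\begin{equation}\label{eq:mom}
\|\Sigma^*-\Sigma\|+\|\kappa^*-\kappa\|=O_p(n^{-1/2}).
\end{equation}
In particular, the event $\mathcal D=\mathcal E\cap\{\Sigma^*\in\mathcal K\}$ has probability tending to $1$.

\emph{The Bootstrap pivot.} Fix data in $\mathcal D$; the bounds in this paragraph are uniform over such data. By Lemma \ref{lem:tv}(ii), the event $\mathcal E^*=\{\|X^*\|\le C_1(\log n)^{1/2}\}$ has $\PP_*$-probability $1-o(n^{-1/2})$. On $\mathcal E^*$, Lemma \ref{lem:eq} applies with $\theta=\hat\beta_n$ and $u=n^{-1/2}X^*$, in view of \eqref{eq:rate}. This proves (a). It also shows that $\check H_n^*=T^*(X^*,\hat U^*)$ whenever $\hat U^*:=(\hat M_n^*-\hat M_n,J^*)$ lies in $\mathcal M_0$, where $T^*$ is formed with $\Sigma^*$ and $Z^*$. The first components of $\hat U^*$ and $U^*$ are equal, and the second components differ by $O(n^{-1}\log n)$. Setting $\hat U^*=0$ off $\mathcal E^*$, we obtain from Lemma \ref{lem:tv}(i)
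\begin{equation}\label{eq:star}
\sup_B|\PP_*(\check H_n^*\in B)-\Psi^*(B)|=o(n^{-1/2}).
\end{equation}

\emph{Comparison.} On $\mathcal D$, \eqref{eq:psi} gives
\[
\psi^*-\psi=(\phi_{\Omega^*}-\phi_\Omega)(1+n^{-1/2}q^*)+n^{-1/2}\phi_\Omega\,(q^*-q),
\]
and $\|\Omega^*-\Omega\|\le Cb^2\|\Sigma^*-\Sigma\|$. All parameters range over fixed compact sets. By the mean value theorem and \eqref{eq:mom},
\[
\int|\psi^*-\psi|\le Cb^2\|\Sigma^*-\Sigma\|+Cn^{-1/2}\big(\|\Sigma^*-\Sigma\|+\|\kappa^*-\kappa\|\big)=O_p\big(b^2n^{-1/2}+n^{-1}\big).
\]
This is $o_p(n^{-1/2})$ because $b\to0$. Together with \eqref{eq:orig}, \eqref{eq:star} and $\PP(\mathcal D)\to1$, it proves (b).
\end{proof}

\section{Conclusion}\label{sec:con}
The noise in the PEBBLE pivots was introduced to remove the lattice structure of the score. It also turns each probability into the expectation of a smooth function, and this is enough to prove SOC by Taylor's formula. The studentizing matrix is just one more argument of that function. It needs neither an Edgeworth expansion nor a non-degenerate covariance of its own, and three moments of the weights suffice. Approximation errors are absorbed by the same smoothness, so the result holds over all Borel sets.

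\end{document}
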